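\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\ot}{\otimes}
\newcommand{\id}{\mathrm{id}}
\newcommand{\can}{\mathit{can}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\lo}{^{\langle1\rangle}}
\newcommand{\lt}{^{\langle2\rangle}}

\title{A dual-basis proof of the Chern-Galois formulae}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Brzezi\'nski and Hajac that presents,
by an explicit idempotent, the module associated to a principal extension and a
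finite-dimensional corepresentation. The value of a strong connection on the
matrix of the corepresentation is read as a dual basis of this module. The same
lemma yields the formula for the Chern-Galois character, and shows that this
formula needs neither an invertible entwining nor a co-augmentation.

\medskip\noindent{\bf R\'esum\'e.}
Nous donnons une preuve courte du th\'eor\`eme de Brzezi\'nski et Hajac qui
d\'ecrit, par un idempotent explicite, le module associ\'e \`a une extension
principale et \`a une corepr\'esentation de dimension finie. Une connexion forte
fournit une base duale de ce module. Le m\^eme lemme donne la formule du
caract\`ere de Chern-Galois, sans supposer ni l'inversibilit\'e de l'enlacement
ni l'existence d'une co-augmentation.
\end{abstract}

\section{Introduction}

The purpose of this note is to reduce two formulae of Brzezi\'nski and Hajac to
one lemma of linear algebra. The first formula is the main theorem of their paper
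\cite[Theorem~3.1]{bh04}. It turns a strong connection on a principal extension
$B\subseteq P$ into an idempotent matrix $E$ representing the $B$-module
associated to a finite-dimensional corepresentation (Theorem~\ref{thm.main}
below). The second one computes the Chern character of this module
(Theorem~\ref{thm.chg}). Both are announced in \cite{bh04} without proof, and
both are used to study $K_0$-classes of quantum vector bundles \cite{hms,hm16}.

A full proof, in the wider setting of corings, is due to B\"ohm and Brzezi\'nski
\cite[Section~5]{bb05} (see also \cite{b08}, and \cite{bh09} for the underlying
theory). As its authors outline it, that treatment works with bijective entwining
structures and has four steps: one constructs cyclic cycles over $B$, proves that
the associated module is finitely generated projective, finds its idempotent, and
compares the Chern character with the cycles. Hajac and Maszczyk \cite{hm17}
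explain the cycles by means of a row extension of $B$, and refer to \cite{bh04}
for the idempotent.

Here all four steps come from one observation. Evaluate the connection on the
matrix of the corepresentation, and write the result as a sum of tensors
``column $\ot$ row'' whose rows lie in the associated module. Any such sum gives
a dual basis of the module (Lemma~\ref{lem.dual}). A sum obtained from a basis of
$P$ gives $E$. A sum with linearly independent rows gives an idempotent whose
trace is, term by term, the Chern-Galois cycle. Thus we never multiply out $E^2$
or check that a chain is a cycle, and we use no faithful flatness, coflatness,
cotensor products or total integrals. No result of \cite{bh04} is assumed. The
only fact we quote is the standard expression for the Chern character of an
idempotent.

Several ingredients are known. The computations of Section~\ref{sec.conn} are
those behind one part of \cite[Lemma~2.3]{bh04} (cf.\ \cite{bh99,dgh01}), and we
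give them in full. A strong connection is known to split the action of $B$ on an
associated module (e.g., \cite[Lemma~1.3]{bs19}). Multiplying the legs of a
connection in the reverse order is a familiar way to obtain projectors of line
bundles \cite[Section~3.2]{bdz}, and related projectors are used for compact
structure quantum groups \cite[Section~3.1]{sm21}. The passage from a dual basis
to projectivity is classical \cite[Chapter~VII]{ce56}. Our contribution is to
obtain both formulae, for any coalgebra and any finite-dimensional
corepresentation, from two decompositions of a single tensor.

Throughout, $k$ is a field and algebras are unital. (The argument uses bases, and
is not meant to cover the noncommutative base rings of \cite{bb05}.) The coproduct
of a coalgebra $C$ is written $\Delta c=c_{(1)}\ot c_{(2)}$, its counit is $\eps$,
and a right coaction is written $\Delta_P(p)=p_{(0)}\ot p_{(1)}$. For a linear map
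$\ell:C\to P\ot P$, we put $\ell(c)=c\lo\ot c\lt$. Sums are suppressed in all
these expressions, and $\Hom^C$ denotes right colinear maps.

\section{Strong connections and admissible maps}\label{sec.conn}

We begin with the terminology of \cite{bh04}. Suppose that a coalgebra $C$ coacts
from the right on the vector space underlying an algebra $P$. The elements
$b\in P$ satisfying $\Delta_P(bp)=b\Delta_P(p)$ for all $p\in P$ form a
subalgebra $B$, and $B\subseteq P$ is called a \emph{$C$-extension}.

\begin{definition}[\cite{bh04}]\label{def.principal}
A $C$-extension $B\subseteq P$ is \emph{principal} if:
\begin{enumerate}
\item[(1)] the left $P$-linear right $C$-colinear map
$\can:P\ot_BP\to P\ot C$, $p\ot_Bq\mapsto p\Delta_P(q)$, is bijective;
\item[(2)] the map $\psi:C\ot P\to P\ot C$,
$c\ot p\mapsto\can(\can^{-1}(1\ot c)p)$, is bijective;
\item[(3)] $\Delta_P=\psi(e\ot-)$ for some group-like $e\in C$;
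\item[(4)] the left $B$-module $P$ is $C$-equivariantly projective.
\end{enumerate}
\end{definition}

Condition (4) asks that $B$-linear colinear maps out of $P$ lift along those
$B$-linear colinear surjections that have a colinear section. The multiplication
$B\ot P\to P$ is such a surjection, with the section $p\mapsto1\ot p$. Lifting
$\id_P$, we see that it has a $B$-linear colinear splitting $s:P\to B\ot P$.

Write $c^{[1]}\ot_Bc^{[2]}:=\can^{-1}(1\ot c)$. A \emph{strong connection} on a
principal extension is a linear map $\ell:C\to P\ot P$ such that
$c\lo\ot_Bc\lt=c^{[1]}\ot_Bc^{[2]}$, $\ell(e)=1\ot1$, and
\begin{align}
c\lo\ot\Delta_P(c\lt)&=\ell(c_{(1)})\ot c_{(2)},\label{right}\\
\psi^{-1}(c\lo\ot e)\ot c\lt&=c_{(1)}\ot\ell(c_{(2)}).\label{left}
\end{align}
In \cite{bh04}, the same name is given to a splitting $s$ with $s(1)=1\ot1$,
which then determines $\ell$ by $\ell(c)=c^{[1]}s(c^{[2]})$. We do not need the
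equivalence of the two descriptions, because each of them implies the three
properties that we use.

\begin{definition}
Let $B\subseteq P$ be any $C$-extension. We call a linear map $\ell:C\to P\ot P$
\emph{admissible} if it satisfies \eqref{right} and, for all $c\in C$ and
$p\in P$,
\begin{equation}\label{adm}
c\lo c\lt=\eps(c)1,\qquad p_{(0)}\ell(p_{(1)})\in B\ot P.
\end{equation}
\end{definition}

\begin{lemma}\label{lem.adm}
{\rm(i)} A strong connection on a principal extension is admissible.

{\rm(ii)} If $\can$ is bijective and $s$ is a $B$-linear colinear splitting of
the multiplication $B\ot P\to P$, then $\ell(c):=c^{[1]}s(c^{[2]})$ is
admissible.
\end{lemma}

\begin{proof}
In both cases $c\lo c\lt=c^{[1]}c^{[2]}=(\id\ot\eps)(1\ot c)=\eps(c)1$, because
$(\id\ot\eps)\circ\can$ is the multiplication map. Also, since $\can$ is left
$P$-linear,
\begin{equation}\label{transl}
p_{(0)}p_{(1)}^{[1]}\ot_Bp_{(1)}^{[2]}=\can^{-1}(\Delta_P(p))=1\ot_Bp.
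\end{equation}

(i) Multiplying \eqref{transl} by $q\in P$ on the right and applying $\can$ gives
$\Delta_P(pq)=p_{(0)}\psi(p_{(1)}\ot q)$. By condition (3), it follows that any
$b$ with $\Delta_P(b)=b\ot e$ belongs to $B$. Using the same formula, and then
\eqref{left} with $\psi\ot\id$ applied to both sides, we get
\[
\Delta_P\bigl(p_{(0)}p_{(1)}\lo\bigr)\ot p_{(1)}\lt
=p_{(0)}\psi\bigl(p_{(1)}\ot p_{(2)}\lo\bigr)\ot p_{(2)}\lt
=p_{(0)}p_{(1)}\lo\ot e\ot p_{(1)}\lt.
\]
Hence $p_{(0)}\ell(p_{(1)})$ lies in
$\{b\in P\mid\Delta_P(b)=b\ot e\}\ot P\subseteq B\ot P$.

(ii) The map $\ell$ is the composite of the right colinear maps $c\mapsto1\ot c$,
$\can^{-1}$ and $p\ot_Bq\mapsto ps(q)$, so it satisfies \eqref{right}. Applying
the last of these maps to \eqref{transl} gives
$p_{(0)}\ell(p_{(1)})=s(p)\in B\ot P$.
\end{proof}

\section{Dual bases and the Chern-Galois character}

From now on, $B\subseteq P$ is a $C$-extension with an admissible map $\ell$, and
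$\varphi:V_\varphi\to V_\varphi\ot C$ is a corepresentation with a basis
$e_1,\dots,e_d$. We write $\varphi(e_j)=\sum_ie_i\ot e_{ij}$, so that
$\Delta e_{ij}=\sum_le_{il}\ot e_{lj}$ and $\eps(e_{ij})=\delta_{ij}$. Listing the
values of a map on the basis identifies the associated left $B$-module with a
module of rows:
\[
\Gamma:=\Hom^C(V_\varphi,P)
=\Bigl\{f=(f_1,\dots,f_d)\in P^d\Bigm|\Delta_P(f_j)=\sum_if_i\ot e_{ij}
\text{ for all }j\Bigr\}.
\]
By a \emph{decomposition} of size $N$ we mean $N$ columns
$y_\alpha=(y_{i\alpha})_{i=1}^d$ with entries in $P$, and $N$ rows
$x_\alpha=(x_{\alpha j})_{j=1}^d\in\Gamma$, such that
\begin{equation}\label{dec}
\ell(e_{ij})=\sum_\alpha y_{i\alpha}\ot x_{\alpha j}\qquad\text{for all }i,j.
\end{equation}
Note that a row times a column is an element of $P$.

Every basis $\{p_\mu\}_\mu$ of $P$ gives a decomposition. Let $p^\mu$ be the
coordinate functionals and $r_\mu:=(p^\mu\ot\id)\circ\ell$, so that
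$\ell(c)=\sum_\mu p_\mu\ot r_\mu(c)$. Only finitely many $\mu$ occur in the $d^2$
tensors $\ell(e_{ij})$. Let $I$ be any finite set of indices containing them. For
$\mu\in I$ and $1\le i\le d$, put
\begin{equation}\label{basis}
x_{(\mu,i)}:=\bigl(r_\mu(e_{i1}),\dots,r_\mu(e_{id})\bigr),\qquad
y_{(\mu,i)}:=\text{the column with $p_\mu$ in place $i$ and $0$ elsewhere}.
\end{equation}
Then \eqref{dec} holds, and $x_{(\mu,i)}\in\Gamma$ because $r_\mu$ is colinear by
\eqref{right}. Expanding these rows in a basis of their $k$-linear span, we also
obtain a decomposition whose rows are linearly independent over $k$. We call such
a decomposition \emph{reduced}.

\begin{lemma}\label{lem.dual}
Take a decomposition of size $N$. Let $\sigma$ be either a left $B$-linear map
$P\to B$ with $\sigma(1)=1$ or, if the decomposition is reduced, the identity map
of $P$. Then $G:=(\sigma(x_\alpha y_\beta))_{\alpha,\beta}$ is an idempotent
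matrix over $B$, and $B^NG\cong\Gamma$ as left $B$-modules.
\end{lemma}

\begin{proof}
For $f\in\Gamma$, consider $T:=\sum_\alpha fy_\alpha\ot x_\alpha\in P\ot P^d$.
Its $j$-th component is
\[
\sum_if_i\,\ell(e_{ij})=(f_j)_{(0)}\,\ell\bigl((f_j)_{(1)}\bigr).
\]
By \eqref{adm}, $T$ lies in $B\ot P^d$, and the product of its two legs is $f$.
If the rows $x_\alpha$ are linearly independent, then $T\in B\ot P^d$ forces
$fy_\alpha\in B$ for each $\alpha$. So $\sigma(fy_\alpha)\in B$ in both cases.
As $\sigma$ is the identity on $B$, we have $T=(\sigma\ot\id)(T)$, and
multiplying the legs gives the dual-basis identity
\[
f=\sum_\alpha\sigma(fy_\alpha)\,x_\alpha.
\]
In other words, the left $B$-linear maps
\[
\Phi:\Gamma\to B^N,\quad f\mapsto(\sigma(fy_\alpha))_\alpha,\qquad\qquad
\Theta:B^N\to\Gamma,\quad(b_\alpha)_\alpha\mapsto\sum_\alpha b_\alpha x_\alpha,
\]
satisfy $\Theta\circ\Phi=\id$. Hence $\Phi\circ\Theta$ is an idempotent
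endomorphism of $B^N$, and $\Phi$ maps $\Gamma$ isomorphically onto its image.
Finally, $\Phi\circ\Theta$ is the right multiplication by $G$.
\end{proof}

The main theorem of \cite{bh04} is a special case. In its formula for $E$, all
rows with $\mu\notin I$ vanish, and the finite square matrix in question is the
block indexed by $I\times\{1,\dots,d\}$ (cf.\ \cite[Remark~1.4]{bs19}).

\begin{theorem}[{\cite[Theorem~3.1]{bh04}}]\label{thm.main}
Let $B\subseteq P$ be a principal $C$-extension with a strong connection $\ell$
or, more generally, a $C$-extension with an admissible map $\ell$. Choose
$\varphi$, $\{e_i\}_i$, $\{p_\mu\}_\mu$ and $I$ as above, and any left $B$-linear
map $\sigma_L:P\to B$ with $\sigma_L(1)=1$. Then the elements
\[
E_{(\mu,i)(\nu,j)}:=\sigma_L\bigl(r_\mu(e_{ij})p_\nu\bigr),\qquad
\mu,\nu\in I,\quad1\le i,j\le d,
\]
form a square matrix $E$ of size $N=d\,|I|$ such that $E^2=E$, and the left
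$B$-modules $B^NE$ and $\Hom^C(V_\varphi,P)$ are isomorphic.
\end{theorem}

\begin{proof}
Strong connections are admissible by Lemma~\ref{lem.adm}. The decomposition
\eqref{basis} satisfies $x_{(\mu,i)}y_{(\nu,j)}=r_\mu(e_{ij})p_\nu$. Apply
Lemma~\ref{lem.dual} to it with $\sigma=\sigma_L$.
\end{proof}

The other case of Lemma~\ref{lem.dual} dispenses with $\sigma_L$ and with the
normalization $\ell(e)=1\ot1$. Therefore we need not prove that a retraction or a
normalized connection exists in order to conclude:

\begin{corollary}\label{cor.fgp}
If a $C$-extension has an admissible map, then $\Hom^C(V_\varphi,P)$ is finitely
generated projective for every finite-dimensional $\varphi$. This applies to
every $C$-extension satisfying conditions {\rm(1)} and {\rm(4)} of
Definition~\ref{def.principal}, and so to every principal extension.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem.dual} to a reduced decomposition with $\sigma=\id$. Under
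(1) and (4), an admissible map is supplied by Lemma~\ref{lem.adm}(ii).
\end{proof}

Since $\Hom^C(-,P)$ preserves finite direct sums, it induces a homomorphism from
the Grothendieck group $R_f(C)$ of finite-dimensional corepresentations (with
respect to direct sums) to $K_0(B)$. The \emph{Chern-Galois character} $chg_{2n}$
is this homomorphism followed by the Chern character
$ch_{2n}:K_0(B)\to HC_{2n}(B)$. For an $N\times N$ matrix $G$ over an algebra and
$t\ge1$, write
\[
\Tr(G^{\ot t}):=\sum_{\alpha_1,\dots,\alpha_t}
G_{\alpha_t\alpha_1}\ot G_{\alpha_1\alpha_2}\ot\cdots\ot G_{\alpha_{t-1}\alpha_t}.
\]
Recall from \cite[Section~8.3]{l98} that, if $\mathbb Q\subseteq k$ and $G$ is an
idempotent matrix over $B$, then $\Tr(G^{\ot(2n+1)})$ is a cycle in Connes'
complex of $B$, and
\begin{equation}\label{chern}
ch_{2n}([B^NG])=(-1)^n\bigl[\Tr(G^{\ot(2n+1)})\bigr].
\end{equation}
Now let $c:=\sum_ie_{ii}$ be the character of $\varphi$, and define
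\[
z_t:=c_{(t)}\lt c_{(1)}\lo\ot c_{(1)}\lt c_{(2)}\lo\ot\cdots\ot
c_{(t-1)}\lt c_{(t)}\lo\in P^{\ot t}.
\]

\begin{theorem}\label{thm.chg}
Let $\ell$ be an admissible map on a $C$-extension $B\subseteq P$, for instance a
strong connection on a principal extension. Then $z_t\in B^{\ot t}$ for all
$t\ge1$, and $z_t=\Tr(E^{\ot t})$ for every matrix $E$ obtained from $\ell$ and
$\varphi$ as in Theorem~\ref{thm.main}. If $\mathbb Q\subseteq k$, then
\[
chg_{2n}([\varphi])=(-1)^n[z_{2n+1}]\qquad\text{for all }n\ge0.
\]
In particular, the class of $z_{2n+1}$ does not depend on $\ell$.
\end{theorem}

\begin{proof}
The iterated coproduct of $c$ is
$\sum e_{i_1i_2}\ot e_{i_2i_3}\ot\cdots\ot e_{i_ti_1}$. Substituting \eqref{dec}
and summing over $i_1,\dots,i_t$, we find that, for every decomposition,
\begin{equation}\label{cycle}
z_t=\sum_{\alpha_1,\dots,\alpha_t}
x_{\alpha_t}y_{\alpha_1}\ot x_{\alpha_1}y_{\alpha_2}\ot\cdots\ot
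x_{\alpha_{t-1}}y_{\alpha_t}.
\end{equation}
For a reduced decomposition, Lemma~\ref{lem.dual} says that
$F:=(x_\alpha y_\beta)_{\alpha,\beta}$ is an idempotent over $B$ representing
$\Gamma$. Thus $z_t=\Tr(F^{\ot t})\in B^{\ot t}$, and \eqref{chern} gives the
formula for $chg_{2n}$. Since $z_t\in B^{\ot t}$, it is fixed by
$\sigma_L^{\ot t}$. Applying this map to \eqref{cycle} for the decomposition
\eqref{basis} gives $z_t=\Tr(E^{\ot t})$.
\end{proof}

\end{document}
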